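# Outer entropy ≠ Bartnik-Bray outer mass: the gravitational ant conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang identified the outer entropy of an outer-minimizing mean-convex surface with its Bartnik-Bray inner mass, and conjectured that the equality extends to the outer mass. We disprove this gravitational ant conjecture for four-dimensional asymptotically flat spacetimes. The main step is a positivity theorem for the spacetime outer mass that needs neither time symmetry nor a horizon: if the outer mass vanishes, the enclosed slice carries a parallel causal direction. The disproof does not assume the Penrose inequality. Given that inequality, for which a proof has recently been announced, we also strengthen Wang's entropy bound by accounting for black holes outside the surface. It then follows that the outer mass is unbounded at fixed positive outer entropy, and that the inner mass of small vacuum spheres can vanish identically where the Bel-Robinson tensor does not.

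## 1 Introduction

The outer entropy $\mathcal S(\Sigma)$ of Engelhardt and Wall [1] measures the largest black hole that can lie behind a surface $\Sigma$ when the geometry outside is held fixed. Bousso, Nomura and Remmen [2] observed that it behaves like a quasilocal energy. Two older quasilocal masses are also defined by optimizing over geometries. The outer mass, which is Bray's version of the Bartnik mass [3, 4], minimizes the total mass over exteriors of $\Sigma$. Bray's inner mass [4] maximizes the irreducible mass over interiors.

Wang [5] connected these quantities. For an outer-minimizing mean-convex surface in four spacetime dimensions, his results read
$$\mathcal S(\Sigma)=4\pi M_{\rm inner}(\Sigma)^2\le 4\pi M_{\rm outer}(\Sigma)^2 . \tag{1.1}$$
The equality is his main theorem, and the inequality assumes the Penrose inequality. His *gravitational ant conjecture* says that all three quantities agree. It holds for round spheres around a Schwarzschild black hole, and Wang noted that further conditions on $\Sigma$ might be needed in general.

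To separate the two masses one must control all exteriors and all interiors, with arbitrary extrinsic curvature. Suitable tools exist when everything is time-symmetric. In that setting Huisken and Ilmanen [6] and Dong and Song [7] proved strict positivity of the Bartnik mass, and Jauregui [8] studied data with vanishing inner mass. Much less is known in the spacetime setting of the conjecture. Explicit constructions give upper bounds on the Bartnik mass [9] and lower bounds on the inner mass [10], but bounds in these directions cannot exhibit a gap. Andersson, Khuri, Mars and Simon [11] proved strict positivity of a spacetime Bartnik mass when an apparent horizon is present. A proof of the sharp spacetime Penrose inequality has been announced in [12]. These lower bounds on the mass come from horizon area, which is what the inner mass already measures.

We give a lower bound that comes from curvature. After recalling the definitions in section 2, we prove in section 3 that the outer mass is positive unless the interior carries a parallel causal direction. In section 4 we strengthen the inequality in (1.1). In section 5 we prove our main result, Theorem 5.3: the conjecture is false, even under the hypotheses of Wang's theorem. Given the Penrose inequality, there are moreover explicit nearly round spheres $\Sigma_\epsilon$ with
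$$\epsilon\le M_{\rm inner}(\Sigma_\epsilon)\le C\sqrt\epsilon,\qquad M_{\rm outer}(\Sigma_\epsilon)\ge c_0>0$$
for all small $\epsilon\geq0$. Section 6 treats the vacuum small sphere limit, which was left open in [5], and section 7 discusses what remains.

We set $G_N=\hbar=1$. Initial data sets $(N,g,K)$ are three-dimensional, connected and orientable, and we write
$$2\mu=R+(\operatorname{tr}K)^2-|K|^2,\qquad J=\operatorname{div}\big(K-(\operatorname{tr}K)g\big).$$
The dominant energy condition (DEC) is $\mu\ge|J|$. An end is asymptotically flat (AF) if $g-\delta=O_2(r^{-\tau})$ and $K=O_1(r^{-1-\tau})$ for some $\tau>1/2$, with $\mu$ and $J$ integrable. Its total mass is $M=\sqrt{E^2-|P|^2}$, where $(E,P)$ is the ADM energy-momentum. Our results also hold if total mass is taken to mean $E$, because $M\le E$ and our explicit examples have $P=0$. A *region* is a bounded set $U$ of finite perimeter $\operatorname{Per}U$, and $A$ denotes area.

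**Definition 1.1.** A surface $\Sigma$ is *outer-minimizing* if every surface enclosing it has area at least $A(\Sigma)$. It is *mean-convex* if its outward mean curvature satisfies $H\ge|\operatorname{tr}_\Sigma K|$.

## 2 The outer entropy and the Bartnik-Bray masses

The *Bartnik data* of $\Sigma$ are its metric, $H$, $\operatorname{tr}_\Sigma K$ and $K(\nu,\cdot)|_{T\Sigma}$, where $\nu$ is the outward unit normal. As in [5], two DEC data sets may be glued along a surface on which their Bartnik data agree, and the result satisfies the DEC distributionally. We call such a surface a *seam*. Data are smooth away from finitely many disjoint seams.

**Definition 2.1.** An *extension* of $\Sigma$ is a complete one-ended AF data set $X$ satisfying the DEC, whose boundary is outer-minimizing and has the Bartnik data of $\Sigma$. The outer mass is $M_{\rm outer}(\Sigma)=\inf_X M(X)$.

**Definition 2.2.** A *fill-in* of $\Sigma$ is a complete DEC data set $\Omega$ with boundary $\Sigma\sqcup S$ that induces the given Bartnik data on $\Sigma$. It is compact apart from finitely many AF ends. The possibly empty surface $S$ is *trapped*, meaning that $H+\operatorname{tr}_SK\le0$ for the normal pointing into $\Omega$. Let $a(\Omega)$ be the infimum of the areas of surfaces separating $\Sigma$ from $S$ and from the ends. The inner mass is
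$$M_{\rm inner}(\Sigma)=\sup_\Omega\sqrt{a(\Omega)/16\pi}.$$

We call $\Omega$ *trivial* if it is compact and $S=\emptyset$. Then $a(\Omega)=0$. Otherwise $a(\Omega)>0$, because $\Omega$ carries a bounded closed two-form with nonzero integral over $\Sigma$.

**Remark 2.3.** Bray's definition, used in (1.1), takes $S=\emptyset$. Inner boundaries are used in [8, 10]. Cutting off an AF end at a large sphere produces a trapped boundary and does not decrease $a$. Our upper bounds allow inner boundaries and our lower bounds do not use them, so the results hold with either convention.

**Definition 2.4.** Fix an exterior $X$ of $\Sigma$. Then $4\mathcal S(\Sigma)$ is the supremum, over fill-ins with $S=\emptyset$ and over Cauchy slices of the development of $\Omega\cup X$, of the least area in the slice homologous to a large sphere in $X$.

We label the Penrose inequality so that every use of it is visible.

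> **(PI)** Let $N$ be a smooth complete one-ended AF data set satisfying the DEC, with compact, possibly disconnected, trapped boundary. If $a(N)$ is the infimum of the areas of surfaces enclosing $\partial N$, then $16\pi M(N)^2\ge a(N)$.

A proof is announced in the preprints [12]. Results below that do not mention (PI) are independent of it.

## 3 Positivity of the outer mass

For a vector field $v$ with $|v|\le1$, define
$$(\mathcal Dv)_{ij}=\nabla_iv_j-K_{ij}+K_{ik}v^kv_j . \tag{3.1}$$
Suppose the data lie in a spacetime with connection $\nabla^{(4)}$ and unit normal $n$, so that $K(Y,Z)=\langle\nabla^{(4)}_Yn,Z\rangle$. If $\mathcal Dv=0$, the causal vector $V=n-v$ satisfies
$$\nabla^{(4)}_YV=-K(Y,v)\,V \tag{3.2}$$
for every tangent vector $Y$. The direction of $V$ is therefore parallel along the slice.

### 3.1 Data of small energy

Call a data set *normalized* if it has the following properties.

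- It is smooth, complete and one-ended, and has no boundary.
- It satisfies $\mu>|J|$ everywhere.
- Near infinity it equals $(\phi^4g_{\rm Kerr},\phi^2K_{\rm Kerr})$ for a Boyer-Lindquist slice of Kerr, where $\phi=1+{\rm const}/r+O(r^{-2})$ with the corresponding derivative bounds.

The following reduction is proved in appendix B.

**Lemma 3.1.** *Let $\Omega$ be a smooth trivial fill-in and $X$ an extension of $\Sigma$, and fix $p>3$. There is a sequence of normalized data on $\Omega\cup X$ such that:*

1. *their energies converge to $M(X)$;*
2. *every region containing $\Omega$ has perimeter at least $A(\Sigma)/2$;*
3. *on $\Omega$ the metrics converge uniformly to the given one, and in its interior the data converge in $W^{2,p}_{\rm loc}\times W^{1,p}_{\rm loc}$.*

The next lemma is the main estimate. Its proof combines the Jang reduction of Schoen and Yau [13] with the mass inequality of Bray, Kazaras, Khuri and Stern [14]. The idea of using harmonic coordinates to remove a set of small boundary area is due to Dong and Song [7]. These tools were previously combined in [15] to prove a Penrose inequality with a suboptimal constant.

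**Lemma 3.2.** *There is a universal constant $C$ with the following property. Every normalized data set $(N,g,K)$ of energy $E$ contains a region $U$, and a vector field $v$ that is smooth near the closure of $N\setminus U$ and has $|v|<1$, such that*
$$\operatorname{Per}U\le CE^2,\qquad \int_{N\setminus U}\big(|\mathcal Dv|^2+\mu-|J|\big)\,dV_g\le CE . \tag{3.3}$$

*Proof.* **Step 1: the Jang graph.** For a function $f$, put
$$\bar g=g+df^2,\qquad v=\frac{\nabla f}{\sqrt{1+|\nabla f|^2}},\qquad \Theta=\frac{\nabla^2f}{\sqrt{1+|\nabla f|^2}}-K,\qquad q=\Theta(v,\cdot).$$
By [13] (see also [16]), Jang's equation $\operatorname{tr}_{\bar g}\Theta=0$ has a smooth solution on a connected open set $N_0\subset N$ with bounded complement. It satisfies $f=O(r^{-1/2})$ with derivative bounds, so $\bar g$ has an AF end of energy $E$ on which $q=O(r^{-4})$. The graph has finitely many other ends. On each of them $|f|\to\infty$, and vertical translates of the graph converge smoothly to a cylinder $\Gamma\times\mathbb R$ over a closed surface. The scalar curvature of $\bar g$ is given by the Schoen-Yau identity
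$$\bar R=2(\mu-J(v))+|\Theta|_{\bar g}^2+2|q|_{\bar g}^2-2\operatorname{div}_{\bar g}q . \tag{3.4}$$

Set $F=2(\mu-|J|)+|\Theta|^2_{\bar g}+|q|^2_{\bar g}$. We claim that
$$F\ge 2(\mu-|J|)+|\mathcal Dv|_g^2 . \tag{3.5}$$
Differentiating $v$ gives $(\mathcal Dv)_{ij}=\Theta_{ij}-q_iv_j$. Choose a $g$-orthonormal frame with $e_1$ along $v$, and let $\lambda=1-|v|^2$, so that $\bar g^{-1}=\operatorname{diag}(\lambda,1,1)$. Summing over $a,b\in\{2,3\}$, we find
$$|\mathcal Dv|_g^2=\Theta_{ab}^2+(1+\lambda^2)\Theta_{1a}^2+\lambda^2\Theta_{11}^2,$$
$$|\Theta|_{\bar g}^2+|q|_{\bar g}^2\ge\Theta_{ab}^2+(1+\lambda)\Theta_{1a}^2+\lambda^2\Theta_{11}^2 .$$
Since $0<\lambda\le1$, (3.5) follows, however steep the graph is.

**Step 2: truncating the cylinders.** In this step and the next, norms and integrals refer to $\bar g$. Integrate (3.4) by parts and use $4|\xi||q||\nabla\xi|\le|q|^2\xi^2+4|\nabla\xi|^2$. This gives
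$$\int4|\nabla\xi|^2+\bar R\xi^2\ge\int F\xi^2,\qquad \xi\in C_c^\infty(N_0). \tag{3.6}$$
The cylindrical ends lie over a compact subset of $N$, so on them $F\ge2\kappa$ for some $\kappa>0$. Pass (3.6) to a limiting cylinder and use test functions that vary slowly along $\mathbb R$. We obtain $-4\Delta_\Gamma+R_\Gamma\ge2\kappa$ as an operator.

For large $L$, let $N_L=\{|f|\le L\}$ and let $\bar H$ be the outward mean curvature of its boundary. As $L\to\infty$, the metric on $\{L/2\le|f|\le L\}$ becomes uniformly $C^2$-close to a product, and $\bar H\to0$. For large $L$, every $\xi$ supported in this set, possibly nonzero on $\partial N_L$, therefore satisfies
$$\int\big(5|\nabla\xi|^2+\bar R\xi^2\big)+2\int_{\partial N_L}\bar H\xi^2\ge\kappa\int\xi^2 . \tag{3.7}$$
Here the spare term $\int(|\nabla\xi|^2+\kappa\xi^2)$ absorbs the metric errors and, by the trace inequality, the boundary term.

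Let $\alpha=\alpha_0(|f|/L)$, where $\alpha_0$ increases smoothly from $0$ on $[0,\frac12]$ to $\frac\pi2$ on $[\frac34,1]$. Since $|df|_{\bar g}\le1$, we have $|\nabla\alpha|=O(1/L)$ and $\int|\nabla\alpha|^2=O(1/L)$. Take $L$ so large that $5|\nabla\alpha|^2\le\kappa$. Apply (3.6) to $\xi\cos\alpha$ and (3.7) to $\xi\sin\alpha$, and use
$$|\nabla(\xi\cos\alpha)|^2+|\nabla(\xi\sin\alpha)|^2=|\nabla\xi|^2+\xi^2|\nabla\alpha|^2 .$$
Where $\nabla\alpha\neq0$ we have $\frac12F\cos^2\alpha+\kappa\sin^2\alpha\ge\kappa$. Hence, for every $\xi$ of bounded support in $N_L$,
$$Q(\xi):=\int_{N_L}\big(8|\nabla\xi|^2+\bar R\xi^2\big)+2\int_{\partial N_L}\bar H\xi^2\ \ge\ \int_{N_L}\Big(3|\nabla\xi|^2+\tfrac12F\xi^2\cos^2\alpha\Big). \tag{3.8}$$
If there are no cylindrical ends, this holds with $N_L=N$ and $\alpha=0$.

**Step 3: a scalar-flat metric.** By (3.8) and the Lax-Milgram theorem, we can solve
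$$-8\Delta u+\bar Ru=0,\qquad (4\partial_\nu u+\bar Hu)|_{\partial N_L}=0,\qquad u=1+b/r+o(1/r),$$
where the constant $b$ is determined by the solution. The negative part of $u$ has bounded support and $Q=0$, so it vanishes. The strong maximum principle and the Hopf lemma then give $u>0$.

The metric $\hat g=u^4\bar g$ is scalar-flat with minimal boundary. Its energy is $\hat E=E+2b$, and $\hat E\geq0$ by the positive mass theorem. Integration by parts gives $Q(u)=-32\pi b=16\pi(E-\hat E)$. Inequality (3.8) also holds for $\xi=u$, because $u^2q$ has no flux at infinity. Therefore
$$0\le\hat E\le E,\qquad \int_{N_L}\Big(3|\nabla u|^2+\tfrac12Fu^2\cos^2\alpha\Big)\le16\pi E . \tag{3.9}$$
In particular $E>0$, so we may also assume that $L$ was chosen with $\int|\nabla\alpha|^2\le E$.

**Step 4: removing a region of small perimeter.** Norms and integrals now refer to $\hat g$, and $C$ denotes universal constants. By [6, Lemma 4.1], $(N_L,\hat g)$ has an exterior region $N_{\rm ext}$ with minimal boundary, diffeomorphic to $\mathbb R^3$ minus finitely many balls. Let $y^1,y^2,y^3$ be the harmonic functions on it that satisfy Neumann conditions and are asymptotic to the AF coordinates. Theorem 1.1 of [14] gives, for each $i$,
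$$\int_{N_{\rm ext}}\frac{|\nabla^2y^i|^2}{|\nabla y^i|}\le16\pi\hat E . \tag{3.10}$$

Let $\sigma$ be the Hilbert-Schmidt norm of the matrix $\langle\nabla y^i,\nabla y^j\rangle-\delta^{ij}$. It tends to zero at infinity. On $\partial N_{\rm ext}$ the three gradients are linearly dependent, so $\sigma\ge1$ there. On $\{\sigma<\frac12\}$ the gradients are bounded and $|\nabla\sigma|\le C\sum_i|\nabla^2y^i|$. Define
$$w=\min\Big\{1,\ \max\big\{2\sigma,\ 2|u-1|,\ 4\alpha/\pi\big\}\Big\}$$
on $N_{\rm ext}$, and $w=1$ on the rest of $N$. This function is locally Lipschitz and tends to zero at infinity. On $G=\{w<1\}$ we have $\frac12<u<\frac32$ and $\cos^2\alpha>\frac12$. So (3.9), (3.10) and the choice of $L$ imply
$$\int_G|\nabla w|^2\le CE . \tag{3.11}$$

Next we show that $G$ satisfies a universal Sobolev inequality. The map $y=(y^1,y^2,y^3):G\to\mathbb R^3$ is a local diffeomorphism with universally bounded distortion. For a Lipschitz function $\xi\ge0$ of compact support in $G$, set
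$$y_*\xi(z)=\sum_{y(x)=z}\xi(x).$$
A partition of unity shows that $y_*\xi$ is Lipschitz and compactly supported, with $\|\nabla y_*\xi\|_1\le C\|\nabla\xi\|_1$. Also $(y_*\xi)^{3/2}\ge y_*(\xi^{3/2})$. The Euclidean Sobolev inequality now gives $\|\xi\|_{3/2}\le C\|\nabla\xi\|_1$. Applying this to $\xi^4$ yields $\|\xi\|_6\le C\|\nabla\xi\|_2$.

Take $\xi=\eta(w)$, where $\eta$ is a fixed cutoff that equals $1$ on $[\frac14,\frac34]$ and is supported in $[\frac18,\frac78]$. By (3.11), the set $\{\frac14\le w\le\frac34\}$ has volume at most $CE^3$. The coarea formula and the Cauchy-Schwarz inequality give
$$\int_{1/4}^{3/4}\operatorname{Per}_{\hat g}\{w\ge t\}\,dt\le(CE^3)^{1/2}(CE)^{1/2}= CE^2 .$$
Choose $t\in(\frac14,\frac34)$ for which the integrand is at most its mean value, and let $U=\{w\ge t\}$. On $G$ we have $g\le\bar g\le16\hat g$, which gives the first bound in (3.3). The second follows from (3.5), (3.9) and $dV_g\le dV_{\bar g}$. ∎

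### 3.2 Vanishing outer mass

We state the positivity theorem for sequences, since section 5 needs a bound that is stable under perturbation.

**Theorem 3.3.** *Let $(\Omega,g_j,K_j)$ be smooth compact DEC data converging smoothly to $(\Omega,g,K)$. Suppose that the outer masses of their boundaries tend to zero. Then $\mu=|J|$ on $\Omega$, and the interior of $\Omega$ carries a smooth vector field $v$ with $|v|\le1$ and $\mathcal Dv=0$. In particular, this holds whenever $M_{\rm outer}(\partial\Omega)=0$.*

*Proof.* Choose extensions whose masses tend to zero. Lemma 3.1 and a diagonal choice give normalized data $N_j\supset\Omega$ with energies $E_j\to0$, which converge to $(g,K)$ on $\Omega$ as in item 3 of that lemma. All regions of $N_j$ containing $\Omega$ have perimeter bounded below by a fixed positive number. Let $U_j$ and $v_j$ be given by Lemma 3.2.

We first show that $\operatorname{Vol}(U_j\cap\Omega)\to0$. Since $\operatorname{Per}U_j\to0$, the relative isoperimetric inequality in $\Omega$ leaves only one other possibility, namely $\operatorname{Vol}(\Omega\setminus U_j)\to0$ along a subsequence. In that case the trace inequality for functions of bounded variation on $\Omega$ gives
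$$\operatorname{Per}(U_j\cup\Omega)\le\operatorname{Per}U_j+\operatorname{Per}(\Omega\setminus U_j)\le C_\Omega\big(\operatorname{Per}U_j+\operatorname{Vol}(\Omega\setminus U_j)\big)\to0 .$$
This contradicts the lower bound on perimeters.

Set $v_j=0$ on $U_j$. The distributional derivative of $v_j$ is then
$$\nabla v_j=\mathbf 1_{N_j\setminus U_j}\big(K_j-K_j(v_j)\otimes v_j+\mathcal Dv_j\big)+\omega_j ,$$
where the jump part $\omega_j$ is a measure of mass at most $C\operatorname{Per}U_j$. By (3.3), $\omega_j$ and the term containing $\mathcal Dv_j$ tend to zero in mass on $\Omega$.

The fields $v_j$ are thus bounded in $L^\infty$ and locally bounded in $BV$. A subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a field $v$ with $|v|\le1$. Passing to the limit gives $\nabla v=K-K(v)\otimes v$ distributionally. So $v$ is locally Lipschitz, and hence smooth by iteration. Finally, $\mu_j-|J_j|$ converges in $L^p_{\rm loc}$, so (3.3) forces $\mu=|J|$. ∎

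In vacuum, the Weyl tensor obstructs the equation $\mathcal Dv=0$. The Hodge star makes the bivectors at a point into a copy of $\mathbb C^3$. This space has a complex bilinear form $(\cdot,\cdot)$ whose imaginary part is proportional to the wedge product. Vacuum curvature acts on it as a symmetric trace-free complex matrix $\mathcal W$. The Petrov types I, II and D are those for which $\mathcal W$ is not nilpotent.

**Lemma 3.4.** *At a vacuum point of Petrov type I, II or D, there is a dense set of spacelike hyperplanes $\Pi$ for which no causal line is invariant under all the curvature operators $R(Y,Z)$ with $Y,Z\in\Pi$.*

*Proof.* For any spacelike $\Pi$, identify $\Lambda^2\Pi$ with $\mathbb R^3\subset\mathbb C^3$.

Suppose that a null line $\mathbb RV$ is invariant. Complete $V$ to a null frame $V,V',e_1,e_2$. The bivectors preserving the line form the complex plane $\mathfrak b$ with real basis $V\wedge V'$, $e_1\wedge e_2$, $V\wedge e_1$, $V\wedge e_2$. The last two span $\mathfrak b^\perp\subset\mathfrak b$. By complex linearity $\mathcal W$ has image in $\mathfrak b$, and by symmetry it annihilates $\mathfrak b^\perp$. Being trace-free, it also acts as zero on $\mathfrak b/\mathfrak b^\perp$. So $\mathcal W$ is nilpotent, which is excluded.

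Suppose that a timelike line $\mathbb RV$ is invariant. Then $R(Y,Z)V=0$ by antisymmetry, so $\mathcal W(\mathbb R^3)\subset\Lambda^2V^\perp$. The wedge product vanishes on this space. Hence $(a,\mathcal W^2b)=(\mathcal Wa,\mathcal Wb)$ is real for real $a,b$, and $\mathcal W^2$ is a real matrix.

Assume this happens for an open set of hyperplanes. Boosts act by conjugation with $e^{itB}$, where $B$ is real and antisymmetric. Differentiating at $t=0$ gives $[B,\mathcal W^2]=0$ for all such $B$, so $\mathcal W^2=\lambda I$. Three numbers $\pm\sqrt\lambda$ sum to zero only if $\lambda=0$. Thus $\mathcal W$ is again nilpotent, a contradiction. ∎

**Corollary 3.5.** *Let $\Sigma$ bound a compact spacelike slice $\Omega$ in a spacetime satisfying the DEC. Then $M_{\rm outer}(\Sigma)>0$ in each of the following cases:*

1. *$\mu>|J|$ somewhere in $\Omega$;*
2. *the spacetime is vacuum near an interior point of $\Omega$ of Petrov type I, II or D.*

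*Proof.* The first case is immediate from Theorem 3.3. In the second, deform $\Omega$ slightly near the point so that its tangent plane there is as in Lemma 3.4. The Bartnik data of $\Sigma$ are unchanged. By (3.2), a solution of $\mathcal Dv=0$ on the new slice would give a causal line invariant under the tangential curvature operators. There is no such line, so Theorem 3.3 applies. ∎

## 4 A stronger entropy bound

The inequality in (1.1) allows the whole mass of an exterior to be attributed to the inside of $\Sigma$. If that exterior contains black holes of its own, their area can be subtracted.

Let $X$ be a complete one-ended AF data set satisfying the DEC, with boundary $\Sigma\sqcup S_0$, where $S_0$ is trapped or empty. Suppose there are constants $A_0\ge0$ and $0<c\le1$ such that
$$A(\partial U\cap\operatorname{int}X)\ge A_0+c\,A(U\cap\Sigma) \tag{4.1}$$
for every piecewise smooth region $U\subset X$ containing a collar of $S_0$.

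**Lemma 4.1.** *Let $\Omega$ be any fill-in of $\Sigma$. Every surface in $\Omega\cup X$ that separates the end of $X$ from the boundary and from all other ends has area at least $A_0+c\,a(\Omega)$.*

*Proof.* We may take the surface transverse to $\Sigma$. Let $U$ be its inner side, and let $A_\Omega$ and $A_X$ be the areas of its parts in $\Omega$ and $X$. Its part in $\Omega$, together with $U\cap\Sigma$, can be pushed slightly inward to give a competitor for $a(\Omega)$. Hence $a(\Omega)\le A_\Omega+A(U\cap\Sigma)$. By (4.1) and $c\le1$,
$$A_\Omega+A_X\ge A_\Omega+A_0+c\,A(U\cap\Sigma)\ge A_0+c\,a(\Omega). \qquad ∎$$

**Theorem 4.2.** *Assume (PI). If $X$ satisfies (4.1) and $\Sigma$ has a fill-in, then*
$$c\,M_{\rm inner}(\Sigma)^2\le M(X)^2-\frac{A_0}{16\pi}. \tag{4.2}$$

*Proof.* Take a fill-in $\Omega$ and cut off its ends as in Remark 2.3. Lemma A.1 smooths the seams of $\Omega\cup X$, keeping the DEC and the trapped boundary. It changes the mass arbitrarily little, and it changes areas by factors arbitrarily close to one. By (PI) and Lemma 4.1, $16\pi M(X)^2\ge A_0+c\,a(\Omega)$. Now take the supremum over $\Omega$. ∎

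**Remark 4.3.** For $S_0=\emptyset$, $A_0=0$ and $c=1$, condition (4.1) says exactly that $\Sigma$ is outer-minimizing. Minimizing (4.2) over such $X$ recovers the inequality in (1.1).

## 5 Inequivalence

Fix $x_0\in\mathbb R^3$ with $|x_0|=3$, and let $B$ be the unit ball about $x_0$. Consider the time-symmetric Brill-Lindquist data
$$g_\epsilon=\phi_\epsilon^4\,\delta,\qquad \phi_\epsilon=1+\frac m{2|x|}+\frac\epsilon{2|x-x_0|}, \tag{5.1}$$
of mass $m+\epsilon$. Here $m>0$ is small and fixed, and $\epsilon\ge0$ is small. Let $\Sigma_\epsilon$ be $\partial B$ with the induced Bartnik data. For $\epsilon>0$ it encloses one of two black holes. For $\epsilon=0$ it bounds a ball outside the horizon of Schwarzschild.

The same Bartnik data arise in other geometries. Let $\Phi$ be the potential of a smooth spherical shell: a smooth radial superharmonic function that is constant for $|x|\le\frac14$ and equals $1/(2|x|)$ for $|x|\ge\frac12$. Replacing either pole of (5.1) by the corresponding multiple of $\Phi$ preserves the DEC and does not change the data near $\partial B$.

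Replacing the first pole gives a one-ended exterior of $\Sigma_\epsilon$, with conformal factor $\phi=1+m\Phi(x)+\epsilon/(2|x-x_0|)$. In it, the spheres $|x-x_0|=\rho\ge1$ have mean curvature $\phi^{-2}(2/\rho+4\partial_\rho\phi/\phi)$. This is positive for small $m$ and $\epsilon$, because $\rho|\nabla\phi|=O(m+\epsilon)$. Hence $\Sigma_\epsilon$ is strictly mean-convex and outer-minimizing in this exterior, which we use to define $\mathcal S(\Sigma_\epsilon)$. In particular, $\Sigma_\epsilon$ has finite outer mass and meets both hypotheses of Wang's theorem.

**Lemma 5.1.** *There are $c_0,\epsilon_0>0$ such that $M_{\rm outer}(\Sigma_\epsilon)\ge c_0$ for $0\le\epsilon\le\epsilon_0$.*

*Proof.* Replacing the second pole by $\epsilon\Phi(x-x_0)$ makes $\bar B$ a smooth trivial fill-in. On $|x-x_0|<\frac14$ its conformal factor is $1+\epsilon\Phi(0)+m/(2|x|)$. This part is therefore a static slice of a Schwarzschild spacetime that depends smoothly on $\epsilon$.

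Schwarzschild has Petrov type D. As in Corollary 3.5, choose a small function $s$ supported in this part, such that for $\epsilon=0$ the deformed slice $t=s(x)$ admits no solution of $\mathcal Dv=0$ with $|v|\le1$. Use the same $s$ for all small $\epsilon$. The resulting fill-ins converge smoothly as $\epsilon\to0$. By Theorem 3.3, there is no sequence $\epsilon_j\to0$ with $\epsilon_j\geq 0$ along which the outer mass tends to zero. ∎

To bound the inner mass we restore the first pole. Let $X_\epsilon$ be the data (5.1) on $\{|x|\ge r_0\}\setminus B$. For small $r_0$, the sphere $S_0=\{|x|=r_0\}$ is trapped.

**Lemma 5.2.** *If $m$ is small enough, $X_\epsilon$ satisfies (4.1) with $A_0=16\pi m^2$ and with $c>0$ independent of $r_0$ and of $\epsilon\in[0,1]$.*

*Proof.* Vector operations in this proof are Euclidean. On $\{|x|<\frac32\}$, the Coulomb field of $x_0$ is the curl of a smooth field $\mathcal A$. Let $\zeta$ be a cutoff supported in this ball and equal to $1$ on $\{|x|\le1\}$. Put
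$$Z_1=\frac{x-x_0}{|x-x_0|^3}-\operatorname{curl}(\zeta\mathcal A).$$
Outside $B$, this field is divergence-free and bounded by a constant $C_0\ge1$ that does not depend on $m$. It vanishes on $\{|x|\le1\}$ and has normal component $1$ on $\partial B$.

Take $m^2\le1/(16C_0)$ and define the divergence-free field
$$Z=\frac{4m^2x}{|x|^3}+\frac{Z_1}{2C_0}.$$
For $|x|\le1$ we have $|Z|=4m^2/|x|^2\le(1+m/(2|x|))^4$. For $|x|\ge1$ we have $|Z|\le4m^2+\frac12\le1$. So $|Z|\le\phi_\epsilon^4$ on $X_\epsilon$, and the flux of $Z$ through any surface is at most the $g_\epsilon$-area of that surface.

The flux through $S_0$ is $16\pi m^2$. On $\partial B$ the normal component of $Z$ is at least $1/(2C_0)-m^2\ge1/(4C_0)$. The divergence theorem on $U$ now gives (4.1) with $c^{-1}=4C_0\max_{\partial B}\phi_1^4$. ∎

We now state the main result.

**Theorem 5.3.**

1. *The gravitational ant conjecture is false. There is an outer-minimizing, strictly mean-convex sphere $\Sigma$ in time-symmetric AF data satisfying the DEC for which $\mathcal S(\Sigma)\ne4\pi M_{\rm outer}(\Sigma)^2$.*
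2. *Assume (PI). There are constants $c_0,C,\epsilon_0>0$ such that, for $0\le\epsilon\le\epsilon_0$,*
$$\epsilon\le M_{\rm inner}(\Sigma_\epsilon)\le C\sqrt\epsilon,\qquad M_{\rm outer}(\Sigma_\epsilon)\ge c_0 . \tag{5.2}$$
*Consequently, among outer-minimizing mean-convex spheres with any prescribed positive outer entropy, the outer mass is unbounded.*

*Proof.* (1) Suppose first that $\Sigma_0$ has no nontrivial fill-in with $S=\emptyset$. Then a large sphere is null-homologous in every slice occurring in Definition 2.4, so $\mathcal S(\Sigma_0)=0$. Since $M_{\rm outer}(\Sigma_0)>0$ by Lemma 5.1, the conjecture fails for $\Sigma_0$.

Suppose instead that $\Sigma_0$ has such a fill-in $\Omega$, so that $a(\Omega)>0$. Insert $\Omega$ in place of $B$ in the two-ended Schwarzschild slice. Consider the round sphere $\Sigma'=\{|x|=5\}$ with its Schwarzschild exterior. It is outer-minimizing and strictly mean-convex, and $M_{\rm outer}(\Sigma')\le m$. The modified slice provides a fill-in of $\Sigma'$. Lemmas 4.1 and 5.2, with $r_0$ arbitrarily small, give
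$$4\mathcal S(\Sigma')\ge16\pi m^2+c\,a(\Omega)>16\pi M_{\rm outer}(\Sigma')^2 .$$
So the conjecture fails for $\Sigma'$. Neither case assumes (PI).

(2) The bound on the outer mass is Lemma 5.1. Theorem 4.2 and Lemma 5.2 give
$$c\,M_{\rm inner}(\Sigma_\epsilon)^2\le(m+\epsilon)^2-m^2=2m\epsilon+\epsilon^2 .$$
For the lower bound, let $\epsilon>0$ and use the fill-in $(\bar B\setminus\{x_0\},g_\epsilon)$. The field $4\epsilon^2(x-x_0)/|x-x_0|^3$ has Euclidean norm at most $\phi_\epsilon^4$, and its flux through every separating surface is $16\pi\epsilon^2$. Hence $a\ge16\pi\epsilon^2$, which proves (5.2).

By the equality in (1.1), $4\pi\epsilon^2\le\mathcal S(\Sigma_\epsilon)\le4\pi C^2\epsilon$. The scale-invariant ratio $M_{\rm outer}^2/\mathcal S$ therefore diverges as $\epsilon\downarrow0$. Rescaling each $\Sigma_\epsilon$ to the prescribed entropy proves the last claim. ∎

**Remark 5.4.** Given (PI), only the first case in the proof of (1) occurs, and $\Sigma_0$ is an explicit counterexample. Its data are time-symmetric, vacuum and, for small $m$, arbitrarily close to those of the Euclidean unit sphere. Convexity or near-roundness assumptions therefore cannot rescue the conjecture. The surfaces with $\epsilon>0$ show that requiring a black hole inside $\Sigma$ does not rescue it either.

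## 6 Application: the small sphere limit in vacuum

Under a symmetry assumption, Wang [5] found that the inner mass of small light cone cuts is governed by the stress tensor. He left the vacuum case open, expecting the Bel-Robinson tensor to give the leading term. That expectation fails.

**Corollary 6.1.** *Assume (PI). In the Schwarzschild spacetime of section 5, let $\Sigma^l$ be the cuts at affine parameter $l$ of the future light cone of the event $(t,x)=(0,x_0)$, normalized by any observer. For all small $l>0$,*
$$M_{\rm inner}(\Sigma^l)=0<M_{\rm outer}(\Sigma^l).$$

*Proof.* After rescaling by $1/l$, the cuts converge smoothly to a round sphere in a spacelike hyperplane of Minkowski space. For small $l$, the cut therefore bounds a ball in a spacelike graph over $t=0$. A logarithmic cutoff, as in appendix B, makes this graph agree with $t=0$ for $|x-x_0|\ge\frac12$. We use the Bartnik data induced by this slice. Corollary 3.5 gives $M_{\rm outer}(\Sigma^l)>0$.

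A nontrivial fill-in of $\Sigma^l$, glued to the part of the slice between $\Sigma^l$ and $\Sigma_0$, would be a nontrivial fill-in of $\Sigma_0$. This is excluded by (5.2) with $\epsilon=0$. ∎

The Weyl tensor is nonzero at this event, so the Bel-Robinson energy is positive for every observer.

## 7 Discussion

Wang's equivalence does not extend to the outer mass, and the example shows why. Tidal curvature inside $\Sigma$ forces every extension to have positive mass, whatever its extrinsic curvature. That energy need not be available for making a black hole inside $\Sigma$. In Schwarzschild the existing horizon already saturates the Penrose inequality, which leaves no area for a second one. The cases of equality discussed in [5] all concern surfaces that enclose the horizon or coincide with it, and they are unaffected.

We have worked only in four dimensions with vanishing cosmological constant. Lemma 3.2 uses the three-dimensional inequality (3.10), so higher dimensions and asymptotically hyperbolic data need a substitute for it. Corollary 3.5 leaves open vacuum regions of Petrov types III and N. Some exception to our criterion is unavoidable, since pp-waves carry a parallel null vector. It also remains to describe the surfaces whose inner and outer masses do agree. This appears to require a stability theorem for the spacetime Penrose inequality.

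## A Smoothing the seams

Smoothing followed by a conformal correction goes back to Miao [17]; see [18] for a spacetime version. We prove the form we need.

**Lemma A.1.** *Let $(N,g,K)$ be a complete one-ended AF data set satisfying the DEC, possibly with seams and a compact trapped boundary. Fix $p>3$. There are smooth AF data $(\tilde g_\delta,\tilde K_\delta)$ with $\mu>|J|$ and trapped boundary such that, as $\delta\to0$:*

- *$\tilde g_\delta\to g$ uniformly;*
- *the data converge in $W^{2,p}_{\rm loc}\times W^{1,p}_{\rm loc}$ away from the seams;*
- *$\tilde P_\delta=P$, $\tilde E_\delta>E$ and $\tilde E_\delta\to E$.*

*Proof.* Near a seam, use Gaussian coordinates on both sides, so that $g=dt^2+\gamma^\pm_t$. Let $\pi^\pm=K^\pm-(\operatorname{tr}K^\pm)g^\pm$. Extend these tensors smoothly across $t=0$. Matching of the Bartnik data means that
$$\gamma^+-\gamma^-=tT+O(t^2),\qquad \operatorname{tr}_{\gamma_0}T=0,\qquad (\pi^+-\pi^-)(\partial_t,\cdot)=O(t)$$
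for a tensor $T$ on the seam. Interpolate between the two sides, in both $\gamma$ and $\pi$, with a cutoff $\zeta(t/\delta)$. This defines smooth data $(g_\delta,K_\delta)$, with $g_\delta$ uniformly Lipschitz and $K_\delta$ uniformly bounded.

The only possibly unbounded term in the scalar curvature is $-\operatorname{tr}_{\gamma_\delta}\partial_t^2\gamma_\delta$. It equals $O(\delta^{-1})\operatorname{tr}_{\gamma_\delta}T+O(1)=O(1)$. In $\operatorname{div}\pi_\delta$, only the components $\pi_\delta(\partial_t,\cdot)$ are differentiated in $t$, so $J_\delta$ is bounded too. The violation $(|J_\delta|-\mu_\delta)_+$ is therefore uniformly bounded and supported in strips of width $O(\delta)$.

Fix $s\in(\frac12,1)$ and a smooth function $k\ge|K_\delta|$, independent of $\delta$, with $k=O_1(r^{-1-\tau})$. Choose smooth functions $\rho_\delta>\frac12(|J_\delta|-\mu_\delta)_+$ that equal $\delta r^{-5}$ outside a fixed compact set and tend to zero in $L^p$. We solve
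$$\Delta_{g_\delta}\psi+k\sqrt{|\nabla\psi|^2+\rho_\delta^2}+\rho_\delta=0,\qquad \partial_\nu\psi|_{\partial N}=0,\qquad \psi\in W^{2,p}_{-s}. \tag{A.1}$$

For vector fields $b$ with $|b|\le k$, and functions satisfying the Neumann condition, there is a uniform weighted estimate
$$\|\psi\|_{W^{2,p}_{-s}}\le C\|\Delta_{g_\delta}\psi+b\cdot\nabla\psi\|_{L^p_{-2-s}} . \tag{A.2}$$
Indeed, the standard estimate gives (A.2) with an additional $L^p$ norm over a fixed compact set. If that term could not be dropped, compactness would give a nonzero decaying Neumann solution of a homogeneous equation of the same form. This contradicts the maximum principle.

The nonlinearity in (A.1) is Lipschitz in $\nabla\psi$ with constant $k$, so (A.2) controls both solutions and their differences. The method of continuity gives a solution with $\|\psi\|_{W^{2,p}_{-s}}\to0$. It is smooth, and it is nonnegative by the maximum principle. Schauder estimates give $\psi=O_2(r^{-s})$.

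Put $\phi=1+\psi$, so that $1\le\phi\le2$ for small $\delta$, and let $(\tilde g_\delta,\tilde K_\delta)=(\phi^4g_\delta,\phi^2K_\delta)$. The constraints transform as
$$\tilde\mu=\phi^{-4}\big(\mu_\delta-4\Delta\phi/\phi\big),\qquad \tilde J=\phi^{-2}\big(J_\delta+4K_\delta(\nabla\phi)/\phi\big).$$
By (A.1),
$$\phi^4\big(\tilde\mu-|\tilde J|_{\tilde g}\big)\ge\mu_\delta-|J_\delta|+4\rho_\delta/\phi>0 .$$
The Neumann condition preserves the sign of the boundary expansion. Since $s+\tau>1$, the momentum is unchanged, and the energy increases by
$$\frac1{2\pi}\int\Big(k\sqrt{|\nabla\psi|^2+\rho_\delta^2}+\rho_\delta\Big),$$
which is positive and tends to zero. ∎

## B Passing to the rest frame

We prove Lemma 3.1 by modifying $\Omega\cup X$ four times. Initially, every region containing $\Omega$ has perimeter at least $A(\Sigma)$, since $\Sigma$ is outer-minimizing. Each step changes this lower bound, the mass, and the data on $\Omega$ by an arbitrarily small amount.

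First apply Lemma A.1. The positive mass theorem for the smoothed data gives $E\ge|P|$ in the limit $\delta\to0$. Since the lemma strictly raises the energy, the smoothed data have $E>|P|$.

Next use Corollary 1.5 of Lee, Lesourd and Unger [19], which builds on Corvino and Schoen [20]. It states that AF data satisfying the DEC with $E>|P|$ can be approximated in weighted $W^{2,p}\times W^{1,p}$ by DEC data that agree with a boosted Kerr slice outside a compact set. The energy-momenta converge as well. In particular, the metrics converge uniformly.

Third, change the slice inside Kerr. In Cartesian coordinates built from the Boyer-Lindquist ones, the end is the hyperplane $t=\beta\cdot x$ with $|\beta|<1$. Replace it by
$$t=\zeta\big(\Lambda^{-1}\log(r/R)\big)\,\beta\cdot x ,$$
where $\zeta$ decreases smoothly from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. The Euclidean slope is at most $|\beta|(1+C/\Lambda)$, and we fix $\Lambda$ to make this less than one. For large $R$ the new slice is spacelike, and its metric on the end is uniformly equivalent to the Euclidean one, with constants independent of $R$. It is unchanged for $r\le R$. Its energy is the Kerr mass, which is the total mass of the previous slice.

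To check the perimeter bound, let $U\supset\Omega$ have perimeter at most $A(\Sigma)$ in the new slice. The isoperimetric inequality outside a Euclidean ball bounds the volume of $U$ in the end independently of $R$. Some coordinate sphere with radius in $(R/2,R)$ therefore meets $U$ in area $O(1/R)$. Cutting $U$ along this sphere gives a region of the previous slice that contains $\Omega$. So the lower bound on perimeters drops by at most $O(1/R)$.

Finally, apply Lemma A.1 again to make the DEC strict. Now $K=O(r^{-3})$, so we may take $k=O(r^{-3})$. Equation (A.1) then gives $\phi=1+{\rm const}/r+O(r^{-2})$ with derivative bounds. If the second step provided only finite differentiability on a compact set, we mollify there, which preserves the strict DEC. The resulting data are normalized. ∎
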